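\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}

\title{Superconductivity in Two $t$--$J$ Planes from\\ Arbitrarily Weak Interlayer Tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that single-electron tunneling can make two uniform square-lattice $t$--$J$ planes superconducting. For every $0<J<2t$, with double occupancy excluded exactly, we construct an arbitrarily weak, momentum-conserving interlayer hopping $t_\perp(k)$ for which the in-plane extended-singlet correlation grows linearly with the number of sites. This holds at low but fixed electron density, in every ground state and at low temperatures. A similar construction gives $d$-wave order. The hopping has infinite range. Hoppings of finite range sustain the same order out to any prescribed distance.
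\end{abstract}
\maketitle

Almost forty years after Anderson \cite{pwa} traced the physics of the cuprates to a strong on-site repulsion, there is still no proof of superconductivity in the square-lattice $t$--$J$ model
\begin{equation}
H_{tJ}=-t\sum_{\langle ij\rangle\sigma}\mathcal P\,(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})\,\mathcal P
+J\sum_{\langle ij\rangle}\Big(\vec S_i\cdot\vec S_j-\tfrac14n_in_j\Big),
\end{equation}
where $\mathcal P$ removes double occupancy. Wheatley, Hsu and Anderson \cite{wha} argued that the order is supplied by tunneling between planes. Arjunwadkar, Baskaran, Basu and Muthukumar \cite{abbm} tested this by diagonalizing two coupled planes of up to $6+6$ sites at $J/t=0.31$. With two holes they found that an interlayer hopping $t_\perp$ raises the in-plane extended-singlet correlation $\chi$. Superconductivity requires $\chi$ to grow like the number $N$ of sites in a plane, and their clusters could not decide whether it does.

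Later variational work found that $t_\perp$ weakens in-plane pairing at optimal doping and strengthens it in the overdoped regime \cite{medhi}. There is also good numerical evidence for superconductivity when the planes are joined by a strong exchange, which binds electrons across the layers \cite{bohrdt,qu,lange}. Proofs of off-diagonal long-range order have concerned other Hamiltonians, such as models with explicit pair hopping \cite{eks} and, very recently, the strongly attractive Hubbard model at half filling \cite{ms}. We know of no proof that any single-electron coupling of uniform $t$--$J$ planes gives $\chi\propto N$. We give one here for a suitably chosen momentum dependence of $t_\perp$. It covers $J/t=0.31$, but at low electron density and not at small hole concentration.

The physical idea is simple. Two electrons at the bottom of the band bind only if $J>2t$ \cite{ekl}, because their wave function must vanish on a common site and this costs kinetic energy. Tunneling lowers the bonding orbital of momentum $k$ by $t_\perp(k)$. If it brings a set $K$ of momenta to the same energy, a pair can superpose them with different signs. The on-site amplitude then cancels at no cost while the amplitude on a bond survives, so any $J>0$ binds the pair. If in addition $K=-K$ is sparse and irregular, a pair at rest can use all of $K$, whereas a pair of momentum $q\ne0$ can use only the much smaller set $K\cap(q+K)$. The binding energy is then available only to a condensate. We therefore ask two things of the tunneling:
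\begin{enumerate}
\item[(i)] it flattens the bonding band on $K$, and
\item[(ii)] $K$ has little overlap with its translates.
\end{enumerate}
That flat bands favor pairing is well known \cite{flat}. The importance of momentum conservation in interlayer tunneling was stressed in Ref.~\cite{csas}, where a pair-tunneling term is assumed. No such term is assumed below.

We take two planes $\lambda=1,2$, each a periodic square lattice with $N=L^2$ sites, and
\begin{equation}
H=H_{tJ}^{(1)}+H_{tJ}^{(2)}-\sum_{k\sigma}t_\perp(k)\,\mathcal P\,(c^\dagger_{k1\sigma}c_{k2\sigma}+{\rm h.c.})\,\mathcal P .
\end{equation}
Write $|Y|^2=Y^\dagger Y$. The exchange on a bond equals $-J|b_{ij}|^2$, where $b_{ij}=(c_{i\up}c_{j\dn}+c_{j\up}c_{i\dn})/\sqrt2$. In each plane let $\Delta_i^\pm=b_{i,i+\hat x}\pm b_{i,i+\hat y}$. The upper sign is the extended-$s$ channel of Ref.~\cite{abbm} and the lower sign is the $d$-wave channel. We fix one channel and measure its order on squares of side $R\le L$ by
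\begin{equation}
O_R=\frac1{2N}\sum_{i\lambda}\Big\langle\Big|R^{-2}\sum_{j\in i+[0,R)^2}\Delta^\pm_{j\lambda}\Big|^2\Big\rangle .
\end{equation}
The correlation of Ref.~\cite{abbm} is $\chi=N^{-1}\sum_{ij}\av{\Delta_i\Delta_j^\dagger}$, formed with projected operators. We average it over the two planes. Commuting the two factors gives $\chi=NO_L+O(1)$.

Two holes can never give $\chi\propto N$. On a state without holes the $2N$ operators $b_{ij}$ of a plane produce orthogonal vectors, so $\sum_i\Delta_i$ has norm at most $\sqrt{2N}$ there, and hence $\chi\le2$. We work instead with $N_e=\lfloor 2nN\rfloor$ electrons at a fixed density $n$.

Our results are as follows. {\em Fix $0<J<2t$, a bound $\eta>0$ and a channel. There are constants $c_0,n_0>0$ such that for each $0<n\le n_0$ there is a $T_0>0$ with the properties below. A ``low-lying state'' means any ground state, or the canonical Gibbs state at any $T\le T_0$.}
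\begin{enumerate}
\item[(A)] {\em For every sufficiently large $L$ there is an even function $0\le t_\perp(k)\le\eta$, independent of $n$, such that every low-lying state has $\chi\ge c_0\,nN$.}
\item[(B)] {\em For every sufficiently large $R$ there is an even trigonometric polynomial $0\le t_\perp(k)\le\eta$, independent of $L$, such that for all large $L$ every low-lying state has $O_R\ge c_0\,n$.}
\item[(C)] {\em If $t_\perp\ge0$ is constant, and in particular for decoupled planes, then for large $L$ every ground state has $O_R\le Cn^2$ for all $R$, with $C$ depending only on $J/t$.}
\end{enumerate}
Thus the tunneling in (A) and (B) enhances the in-plane correlations by at least a factor of order $1/n$.

We begin by constructing $t_\perp$. Put $t=1$, assume $\eta\le1$, and let $m=\eta/2$. From now on $C$ denotes constants that depend only on $J$. Define
\[
\varepsilon_k=4-2\cos k_x-2\cos k_y,\qquad \gamma_k=\cos k_x\pm\cos k_y,
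\]
\[
\varphi(q)=\Big|R^{-2}\sum_{j\in[0,R)^2}e^{{\rm i}q\cdot j}\Big|^2=\sum_r\omega(r)e^{{\rm i}q\cdot r}.
\]
Here $\omega$ is an even probability distribution, $0\le\varphi\le1$, and $\sum_q\varphi(q)=N/R^2$. For $R=L$ we have $\varphi(q)=\delta_{q,0}$.

We use two small numbers $\kappa$ and $\theta$, chosen in that order, with $8\kappa^2\le m$ and $\theta\le\kappa/2$. Let $\Gamma$ be the segment $\{(s,s):|s|\le\kappa\}$ in the $s$ channel, and the four points $(\pm\kappa,0),(0,\pm\kappa)$ in the $d$ channel. Distances are taken in the maximum norm. We need a set $K=-K$ of momenta within distance $2\theta$ of $\Gamma$ such that
\begin{equation}
(1-\varphi(q))\,|K\cap(q+K)|\le3\theta|K|\ \ \hbox{for all }q,\qquad p\ge p_0,\qquad v\ge v_0 .
\label{K}
\end{equation}
Here $p=|K|/N$, which is $O(\theta)$, and $v$ is the variance of $\gamma_k$ over $K$. The constant $v_0>0$ must depend only on $\kappa$, and $p_0>0$ only on $\kappa$ and $\theta$.

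A random set has these properties. Let $\Omega$ consist of the momenta within $\theta$ of $\Gamma$, and put each pair $\{k,-k\}\subset\Omega$ into $K$ independently with probability $\theta$. For $q\neq0$ the momenta $k$ and $k-q$ lie in the same pair for at most four values of $k$. So the mean of $|K\cap(q+K)|$ is at most $\theta^2|\Omega|+4$. Changing one pair changes this count by at most four. The bounded-differences inequality and a union bound over $q$ then give
\begin{equation}
|K\cap(q+K)|\le2\theta|K|\qquad\hbox{for all }q\ne0
\label{rand}
\end{equation}
with probability tending to one as $L\to\infty$. By the law of large numbers $p$ has a positive limit, and $v$ tends to the variance of $\gamma_k$ over the $\theta$-neighborhood of $\Gamma$. The latter has a positive limit as $\theta\to0$. This proves (\ref{K}), with room to spare in $p_0$ and $v_0$.

Given any $K$ obeying (\ref{K}), we set
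\begin{equation}
t_\perp(k)=\varepsilon_k+m\quad(k\in K),\qquad t_\perp(k)=0\quad(k\notin K).
\label{tp}
\end{equation}
Since $K\subset[-2\kappa,2\kappa]^2$, we have $0\le t_\perp\le\eta$. Let $H'=H+(4+m)N_e$. Its one-body matrix $h$ vanishes on the bonding orbitals $f_{k\sigma}=(c_{k1\sigma}+c_{k2\sigma})/\sqrt2$ with $k\in K$. On every other orbital it is at least $\varepsilon_k+m$.

The main step is to show that a state without order gains almost no energy. Precisely, we shall prove that every $N_e$-electron state without double occupancy obeys
\begin{equation}
\av{H'}\ge-JNO_R-C\tau pN_e,\qquad \tau^2=\theta+\frac{N}{N_eR^2}.
\label{lower}
\end{equation}
By linearity it suffices to treat a pure state. In its expectation values we may drop $\mathcal P$ and use canonical fermions.

For a function $u$ on $K$ with $|u|\le1$, let $F^u_{j\sigma}=N^{-1/2}\sum_{k\in K}u_ke^{{\rm i}k\cdot j}f_{k\sigma}$, and write $F$ when $u=1$. Fourier transforms are normalized as $Z_q=N^{-1/2}\sum_je^{-{\rm i}q\cdot j}Z_j$. Suppose $Z_j$ is $F^u_{j\sigma}F^{u'}_{j\sigma'}$ or $F^{u\dagger}_{j\sigma}F^{u'}_{j\sigma'}$. Bounding the left factor by its norm gives
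\begin{equation}
\sum_q\av{|Z_q|^2}=\sum_j\av{|Z_j|^2}\le\Big(\frac1N\sum_K|u|^2\Big)\min\Big(N_e,\sum_K|u'|^2\Big).
\label{pars}
\end{equation}
Decompose $c_{j\lambda\sigma}=F_{j\sigma}/\sqrt2+g_{j\lambda\sigma}$. With $\nabla_a$ the forward difference along $a=x,y$, put
\[
N_g=\sum_{j\lambda\sigma}\av{|g_{j\lambda\sigma}|^2},\qquad T_g=\sum_{j\lambda\sigma a}\av{|\nabla_ag_{j\lambda\sigma}|^2}\le8N_g .
\]
The one-body energy is at least $T_g+mN_g$.

The constraint is used twice. First, the operator $c_\up c_\dn=\frac12F_\up F_\dn+F_\up g_\dn/\sqrt2-c_\dn g_\up$ annihilates the state at every site. Hence
\begin{equation}
\sum_j\av{|F_{j\up}F_{j\dn}|^2}\le CN_g .
\label{core}
\end{equation}
Second, $D_{j\lambda a}=(\nabla_ac_{j\lambda\up})(\nabla_ac_{j\lambda\dn})$ acts on the state as $-\sqrt2\,b_{j,j+\hat a}$.

For a family of operators $Y_{j\lambda a}$ let $\|Y\|^2=\sum_{j\lambda a}\av{|Y_{j\lambda a}|^2}$. Removing the ordered part leaves the seminorm
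\[
\|Y\|_*^2=\sum_{q\lambda}\Big[(1-\varphi(q))\sum_a\av{|Y_{q\lambda a}|^2}+\tfrac12\varphi(q)\av{|Y_{q\lambda x}\mp Y_{q\lambda y}|^2}\Big]\le\|Y\|^2 .
\]
The exchange energy is exactly $-JNO_R-\frac J2\|D\|_*^2$.

Split $D=D^{gg}+D^{fg}+D^{ff}$ according to the number of factors $F$. The operator $\nabla_ag$ has norm at most $\sqrt2$, so
\[
\av{|\nabla_ag_\up\nabla_ag_\dn|^2}\le2\min_\sigma\av{|\nabla_ag_\sigma|^2}\le\sum_\sigma\av{|\nabla_ag_\sigma|^2}.
\]
Thus $\|D^{gg}\|^2\le T_g$. The operator $\nabla_aF$ has norm at most $\sqrt p$, so $\|D^{fg}\|^2\le8pN_g$. For $J<2$ one has $\frac J2(s+s')^2\le s^2+\frac{J}{2-J}s'^2$. The kinetic energy $T_g$ therefore pays for $D^{gg}$, and
\begin{equation}
\av{H'}\ge(m-Cp)N_g-C\|D^{ff}\|_*^2-JNO_R .
\label{step}
\end{equation}

It remains to estimate
\begin{equation}
\|D^{ff}\|_*^2=\tfrac12\sum_aI(\nabla_aF)+\tfrac14\sum_q\varphi(q)\av{|U_q|^2},
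\label{dff}
\end{equation}
where
\[
I(G)=\sum_q(1-\varphi(q))\av{|(G_\up G_\dn)_q|^2},\qquad
U=\nabla_xF_\up\nabla_xF_\dn\mp\nabla_yF_\up\nabla_yF_\dn .
\]
The term with $U$ describes order in the other channel, and it is controlled by the position of $\Gamma$. In the $s$ channel $|k_x-k_y|\le4\theta$ on $K$, so (\ref{pars}) bounds this term by $C\theta^2pN_e$. In the $d$ channel we use the lattice product rule
\[
U_j=F_{j\up}F^{\varepsilon}_{j\dn}+\sum_a(Y_{j,a}-Y_{j-\hat a,a}),\qquad Y_{j,a}=F_{j+\hat a,\up}\nabla_aF_{j\dn}.
\]
Here $\varepsilon_k=2(1-\cos\kappa)+O(\theta)$ on $K$, and $\varphi(q)|1-e^{{\rm i}q_a}|^2\le4/R^2$. By (\ref{pars}) and (\ref{core}), in either channel,
\begin{equation}
\sum_q\varphi(q)\av{|U_q|^2}\le C\kappa^4N_g+C(\theta^2+R^{-2})\,pN_e .
\label{other}
\end{equation}

We next show that sparseness reduces $I(G)$ to its direct and exchange parts in an arbitrary state. For $G=F^u$ define
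\[
X(G)=\sum_{ij}\omega(i-j)\av{|\beta_{ij}(G)|^2},\qquad \beta_{ij}(G)=(G_{i\up}G_{j\dn}+G_{j\up}G_{i\dn})/\sqrt2 .
\]
The claim is
\begin{equation}
|I(G)-X(G)|\le C\tau pN_e .
\label{hf}
\end{equation}
Its proof uses the positivity of an anticommutator of cubic fermion operators. This device is familiar from reduced density matrix theory \cite{erdahl} and from bounds on random quartic Hamiltonians \cite{ho}.

Write $A_k=f_{k\up}$ and $B_k=f_{k\dn}$, with all momenta in $K$. Fourier transformation gives
\[
I(G)-X(G)=\sum_l\av{B_l^\dagger w_l},\qquad w_l=\sum_{kk'l'}W\,A_k^\dagger A_{k'}B_{l'},
\]
\begin{equation}
W=\frac{\delta_{k+l,k'+l'}}N\,\bar u_k\bar u_lu_{k'}u_{l'}\big[1-\varphi(k+l)-\varphi(l'-l)-\varphi(k'-l)\big].
\label{W}
\end{equation}
By the Schwarz inequality, $|I-X|^2\le N_e\sum_l\av{|w_l|^2}$. Introduce
\begin{align*}
P_{lk}&=\sum_{k'l'}WA_{k'}B_{l'},& Q_{ll'}&=\sum_{kk'}\bar WA^\dagger_{k'}A_k,\\
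S_{lk'}&=\sum_{kl'}\bar WB^\dagger_{l'}A_k,& V_{lk'l'}&=\sum_k\bar WA_k .
\end{align*}
Since $w_l=\sum_kA^\dagger_kP_{lk}$, we have
\[
\{w_l^\dagger,w_l\}=\sum_k|P_{lk}|^2+\sum_{kr}A_k^\dagger[P_{lk},P_{lr}^\dagger]A_r .
\]
Insert $[A_kB_l,B^\dagger_{l'}A^\dagger_{k'}]=\delta_{ll'}A_kA_{k'}^\dagger+\delta_{kk'}B_lB_{l'}^\dagger-\delta_{kk'}\delta_{ll'}$. The result is
\begin{equation}
|w_l|^2\le\{w_l^\dagger,w_l\}=\sum_k|P_{lk}|^2+\sum_{l'}|Q_{ll'}|^2+\sum_{k'}|S_{lk'}|^2-\sum_{k'l'}|V_{lk'l'}|^2 .
\end{equation}
We drop the last sum. The operators $P,Q,S$ are bilinears of fixed momentum $q=k+l$, $l'-l$, $k'-l$ respectively. In each case one of the three functions $\varphi$ in (\ref{W}) equals $\varphi(q)$. Each of the other two depends only on $l$ and on the momentum of one fermion. Up to a factor of modulus at most one, each bilinear is therefore
\[
N^{-1/2}\big[(1-\varphi(q))Z_q-Z'_{q}(l)-Z''_{q}(l)\big],
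\]
with $Z,Z',Z''$ of the form covered by (\ref{pars}). The field $Z$ does not depend on $l$, while $Z'$ and $Z''$ carry a translate of $\varphi$ on one factor. Hence $\sum_q\av{|Z_q|^2}\le pN_e$, and for each $l$ the corresponding sums for $Z'$ and $Z''$ are at most $pN/R^2$.

Because $K=-K$, a given $q$ arises from $|K\cap(q+K)|$ pairs of indices. By (\ref{K}) the $Z$ terms thus contribute at most $C\theta p^2N_e$ to $\sum_l\av{|w_l|^2}$. For fixed $l$ each $q$ arises at most once, so the $Z'$ and $Z''$ terms contribute at most $Cp^2N/R^2$. This proves (\ref{hf}).

Now we compare $X(\nabla_aF)$ with $X(F)$. Fix a Schwartz function $\zeta$ on the real line whose Fourier transform equals one on $[-2,2]$ and vanishes outside $[-3,3]$. For integer $z$ put $\alpha(z)=\kappa[\zeta(\kappa(z-1))-\zeta(\kappa z)]$. Poisson summation gives $\nabla_aF_j=\sum_z\alpha(z)F_{j+z\hat a}$, and
\[
\sum_z|\alpha(z)|\le C\kappa,\qquad \sum_z|z\,\alpha(z)|\le C .
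\]
Apply the Schwarz inequality to
\[
\beta_{ij}(\nabla_aF)=\sum_{zz'}\alpha(z)\alpha(z')\,\beta_{i+z\hat a,\,j+z'\hat a}(F).
\]
Shifting $\omega$ by $z\hat a$ changes it by at most $2|z|/R$ in $\ell^1$ norm, and $\sum_i\av{|\beta_{i,i+r}(F)|^2}\le pN_e$ for every $r$. It follows that
\[
X(\nabla_aF)\le C\kappa^4X(F)+CpN_e/R .
\]
Use (\ref{hf}) on both sides. Since $I(F)\le CN_g$ by (\ref{core}), and $1/R\le\sqrt2\,\tau$, we obtain
\[
I(\nabla_aF)\le C\kappa^4N_g+C\tau pN_e .
\]
In words, uncondensed electrons cannot gain exchange energy without paying more to satisfy the constraint. Together with (\ref{step})--(\ref{other}), this gives (\ref{lower}) with an extra term $(m-C\kappa^4-Cp)N_g$ on the right. We choose $\kappa$, and then $\theta$, so small that this term is nonnegative. This completes the proof of (\ref{lower}).

We turn to the opposite bound, which comes from a paired trial state. Here we write $n$ for $N_e/2N$. Let $s_k$ be $\gamma_k$ minus its mean over $K$, so that $|s_k|\le1$. Define $y>0$ by $y^2pv=2n$. For $n\le pv/8$ we can choose angles $|\vartheta_k|\le\pi/4$ with $\sin\vartheta_k\cos\vartheta_k=ys_k$. Consider
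\[
|{\rm BCS}\rangle=\prod_{k\in K}(\cos\vartheta_k+\sin\vartheta_k\,f^\dagger_{-k\dn}f^\dagger_{k\up})|0\rangle .
\]
Its one-body energy is zero, and its mean electron number lies between $2N_e$ and $4N_e$. Since $\av{\Delta^\pm_j}=ypv/\sqrt2$, the sum over the bonds of both planes obeys
\[
\sum\av{|b_{ij}|^2}\ge pvN_e/2 .
\]
Since $\sum_Ks_k=0$, the on-site pair amplitude vanishes. Wick's theorem then gives $\av{d_j}\le4n^2$ for $d_j=n_{j\up}n_{j\dn}$.

To impose the constraint we empty every doubly occupied site. That is, we apply at each site the trace-preserving map with Kraus operators $1-d_j$ and $c_{j\up}c_{j\dn}$. In the one-body energy this replaces $c_{j\sigma}$ by $c_{j\sigma}-c_{j\sigma}n_{j,-\sigma}$. Because $h^{1/2}c$ annihilates $|{\rm BCS}\rangle$, the new one-body energy is at most $2\|h\|\sum_j\av{d_j}\le CnN_e$. The operator $|b_{ij}|^2$ lies between zero and one and commutes with $d_i$ and $d_j$. Its expectation therefore drops by at most $\av{d_i+d_j}$.

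To fix the particle number we first measure it. The outcome $N'$ is distributed as $\sum_j(n_j-2d_j)$ in the BCS state, so its mean lies between $(2-8n)N_e$ and $4N_e$. Its variance is $O(N)$. Indeed, the covariance of two sites contains at least two Wick contractions between them, and the squared contractions are summable by Bessel's inequality. Hence for $n\le1/16$ we have $N_e\le N'\le5N_e$ except with probability $O(1/N)$. In the exceptional case we substitute any allowed state, which changes the mean energy by $O(1)$.

Otherwise we remove electrons one at a time by the map $\rho\mapsto N'^{-1}\sum_{j\lambda\sigma}c_{j\lambda\sigma}\rho\,c^\dagger_{j\lambda\sigma}$. It respects the constraint, and it multiplies the expectation of a normal-ordered $r$-body operator by $1-r/N'$. When $N_e$ electrons remain, the one-body energy has not increased, and for large $L$ at least $1/26$ of the exchange energy is left. The ground-state energy $E_0$ of $H'$ thus satisfies
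\begin{equation}
E_0\le-\frac{Jpv}{52}N_e+CnN_e+O(1)\le-\frac{Jpv}{60}N_e
\label{upper}
\end{equation}
for large $L$ and $n\le n_0$, where $n_0$ is a small multiple of $p_0v_0$.

The two bounds together force order. Take $\theta$ so small that the constant in (\ref{lower}) obeys $C\sqrt{2\theta}\le Jv_0/600$. This is possible because $v_0$ does not depend on $\theta$. Let $R$ be so large that $\tau^2\le2\theta$. Then (\ref{lower}) and (\ref{upper}) show that
\begin{equation}
\av{H'}\le E_0+\frac{Jpv}{200}N_e\qquad\hbox{implies}\qquad O_R\ge\frac{pv\,n}{50}.
\label{final}
\end{equation}
The Hilbert space has dimension at most $\binom{4N}{N_e}\le(2e/n)^{N_e}$. The energy of the Gibbs state therefore exceeds $E_0$ by at most $TN_e\ln(2e/n)$. Setting $R=L$ in (\ref{final}) proves (A), with
\[
c_0=\frac{p_0v_0}{60},\qquad T_0=\frac{Jp_0v_0}{500\ln(2e/n)} .
\]

Compare this with a constant $t_\perp\ge0$. The estimate used for $D^{gg}$, applied to $D$ itself, gives $2\sum\av{|b_{ij}|^2}\le\sum\av{|\nabla_ac|^2}$. Therefore
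\[
\av H+(4+t_\perp)N_e\ge(2-J)\sum\av{|b_{ij}|^2}\ge(2-J)NO_R .
\]
The fully polarized Fermi sea of the bonding band obeys the constraint, and for it the left side is at most $Cn^2N$. This proves (C).

We come now to tunneling of finite range. Fix $R$ large enough for (\ref{final}). Choose a set obeying (\ref{rand}) on an auxiliary lattice of side $L_0\gg R$, and replace each of its points by the open square of side $2\pi/L_0$ centered there. For $L\gg L_0$, let $K$ be the set of lattice momenta in the union of these squares. Then $K$ lies within $2\theta$ of $\Gamma$, and $p\ge p_0$ and $v\ge v_0$ still hold.

To check the first condition in (\ref{K}) there are two cases. If $q$ is within $2\pi/L_0$ of the origin, then $1-\varphi(q)\le8\pi^2R^2/L_0^2\le3\theta$. Otherwise the relative overlap of the union with its translate by $q$ is a convex combination of the relative overlaps in (\ref{rand}), so it is at most $2\theta$. Counting lattice momenta in place of areas adds an error that vanishes uniformly in $q$ as $L\to\infty$. Hence (\ref{final}) holds for the function (\ref{tp}), which is now piecewise continuous and independent of $L$.

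Replace this function by one of its Fej\'er means, which is an even trigonometric polynomial with values in $[0,\eta]$. The Hamiltonian changes in norm by at most $2\sum_k|\delta t_\perp(k)|$. Fej\'er means converge in $L^1$, so a fixed large degree makes this less than $Jp_0v_0N_e/1000$ for all large $L$. Every low-lying state of the new Hamiltonian then satisfies the hypothesis of (\ref{final}), and (B) follows. Bonds within a distance $r$ of each other contribute only $O(r^2/R^2)$ to $O_R$. The enhancement thus lies in the long-range part of the correlation, as it did in Ref.~\cite{abbm}.

These results have clear limits. The tunneling is designed for the purpose, and the constants $c_0$, $n_0$ and $T_0$ are very small. In (A) it depends on $L$ and extends over the whole sample. At $T>0$ some long-range hopping is unavoidable, by the Mermin--Wagner argument \cite{kt}. At $T=0$ we have not shown that one fixed finite-range hopping gives order at all distances. We also do not settle the case of constant $t_\perp$ near half filling. Finally, although the constraint is treated exactly, the attraction comes from $J$, and spin--charge separation plays no role in the proof.

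In conclusion, arbitrarily weak single-electron tunneling can give two uniform $t$--$J$ planes the scaling $\chi\propto N$ at fixed density. This holds for every $0<J<2t$, in both the extended-$s$ and the $d$-wave channel, and it needs no interlayer exchange or pair-hopping term.

\end{document}
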